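\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Fix}{Fix}

\title{A complete intersection theorem for wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be any transitive permutation group of degree at least two. For all $n\ge t\ge1$ we determine the maximum size of an intersecting set for the action of $H\wr S_n$ on $t$-tuples of points from distinct blocks. The maximum is always attained by a Frankl set. In particular, we solve the Deza--Frankl problem on $t$-intersecting sets for the hyperoctahedral groups and all generalized symmetric groups with a non-trivial base group, with no restriction on $n$ or $t$. We also decide exactly which of these actions have the weak Erd\H{o}s--Ko--Rado property. The main tool is a random contraction, which replaces a $t$-intersecting family of partial permutations by one that is defined by fixed points.
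\end{abstract}

\maketitle

\section{Introduction}

A family of sets is $t$-intersecting if any two of its members, not necessarily distinct, share at least $t$ elements. Erd\H{o}s, Ko and Rado~\cite{EKR} showed that, for large $n$, a largest $t$-intersecting family of $k$-subsets of $[n]=\{1,\dots,n\}$ consists of the sets containing $t$ given points. For smaller $n$ this can fail. The complete intersection theorem of Ahlswede and Khachatrian~\cite{AK} gives the answer for all parameters: the maximum is attained by the $k$-sets in one of the \emph{Frankl families}
\[
\cF_r=\{A\subseteq[n]: |A\cap[t+2r]|\ge t+r\},\qquad 0\le r\le (n-t)/2 .
\]

Deza and Frankl~\cite{DF} raised the corresponding problem for sets of permutations that agree pairwise on at least $t$ points. They found the maximum for $t=1$, and the extremal sets in that case were classified in~\cite{CK,LM}. Ellis, Friedgut and Pilpel~\cite{EFP} proved the bound $(n-t)!$ for $n$ large in terms of $t$. They conjectured that, for all $n$ and $t$, a maximum is attained by the permutations whose set of fixed points lies in some $\cF_r$. Keller, Kupavskii, Lifshitz and Sheinfeld~\cite{KKLS} recently proved this for all $n$ larger than an absolute constant.

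Bardestani and Mallahi-Karai~\cite{BM} studied such questions for an arbitrary transitive action of a finite group $G$ on a set $X$. A set $S\subseteq G$ is \emph{intersecting} if any two of its elements agree on some point of $X$. The action has the \emph{weak EKR property} if no intersecting set has more than $|G|/|X|$ elements. They showed that only solvable groups can have this property in all their actions (see~\cite{FHK} for a criterion), and proposed the study of concrete actions. The property holds for all $2$-transitive groups~\cite{MST}. When it fails, one wants the true maximum, or equivalently the intersection density~\cite{LSP}.

In this paper we find the maximum for a large class of actions. Let $H$ act transitively on a set $\Delta$ of size $m\ge2$. The wreath product $G=H\wr S_n$ acts on $\Delta\times[n]$ by
\[
(h_1,\dots,h_n;\sigma)\cdot(\delta,i)=(h_i\delta,\sigma(i)).
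\]
It acts transitively on the set $X_t$ of ordered $t$-tuples of points from distinct blocks $\Delta\times\{i\}$. Fix an intersecting set $I\subseteq H$ of maximum size and put $p=|I|/|H|$. For $0\le r\le(n-t)/2$, the \emph{Frankl set}
\[
F_r=\bigl\{(h_1,\dots,h_n;\sigma)\in G:\ \{i:\sigma(i)=i,\ h_i\in I\}\in\cF_r\bigr\}
\]
is intersecting for the action on $X_t$. By inclusion and exclusion,
\begin{equation}\label{size}
|F_r|=|H|^n\sum_{j=t+r}^{t+2r}\binom{t+2r}{j}\sum_{i=0}^{t+2r-j}(-1)^i\binom{t+2r-j}{i}p^{i+j}(n-i-j)! .
\end{equation}

\begin{theorem}\label{main}
Let $H$ be a transitive group of degree at least $2$, and let $1\le t\le n$. The maximum size of an intersecting set for the action of $H\wr S_n$ on $X_t$ is $\max_r|F_r|$.
\end{theorem}

Thus the answer depends on $H$ only through $|H|$ and $p$. Lemma~\ref{unimodal} locates the best $r$. When $H$ is cyclic and regular we have $p=1/m$, and we obtain the analogue of the Ellis--Friedgut--Pilpel conjecture for the reflection groups $G(m,1,n)$. The case $m=2$ is the Weyl group of type $B_n$.

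\begin{corollary}\label{signed}
Let $m\ge2$ and $1\le t\le n$. Consider the $n\times n$ monomial matrices whose non-zero entries are $m$-th roots of unity. Among the sets of such matrices in which any two coincide in at least $t$ columns, the maximum size is attained, for some $r$, by the set of those that have at least $t+r$ ones among their first $t+2r$ diagonal entries.
\end{corollary}

Earlier work on wreath products and signed permutations includes the case $t=1$, for which see~\cite{WZ,AM}, and conditions under which the canonical families are optimal, for which see~\cite{Borg}. Our next theorem gives the exact range of the weak EKR property.

\begin{theorem}\label{weak}
Let $H$ be transitive of degree $m\ge2$, and let $1\le t\le n$. The action of $H\wr S_n$ on $X_t$ has the weak EKR property if and only if the action of $H$ has it and one of the following holds:
\begin{enumerate}
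\item $n-t\le1$;
\item $n-t=2$, and $t\le 5$ if $m=2$, while $t\le 2m$ if $m\ge3$;
\item $n-t\ge3$ and $t<m(n-t)$.
\end{enumerate}
\end{theorem}

The usual obstacle to exact results on permutations is the lack of a compression. The fixing operation of Cameron and Ku~\cite{CK} removes a point from its cycle, but it need not preserve the intersection property. We show that, for partial permutations, it can be repaired at a cost that comes only from certain pairs differing by a $3$-cycle, and that this cost is recovered when the operation is performed at a random place. Regard a partial permutation of $[n]$ as a set $M$ of pairs, and write $\Fix(M)=\{i:(i,i)\in M\}$.

\begin{theorem}\label{transfer}
Let $1\le t\le n$ and $w_0\ge w_1\ge\dots\ge w_n\ge0$. Give a partial permutation $M$ of $[n]$ the weight $w_{|M|}$. Among the $t$-intersecting families of partial permutations, one of maximum total weight has the form $\{M:\Fix(M)\in\cA\}$, where $\cA$ is a $t$-intersecting family of subsets of $[n]$.
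\end{theorem}

\begin{remark}
We do not classify the maximum intersecting sets. Nor do we treat the trivial group $H$, that is, $S_n$ itself. It corresponds to the weights $(0,\dots,0,1)$, to which Theorem~\ref{transfer} does not apply. So the values of $n$ left open in~\cite{KKLS} are not settled here.
\end{remark}

Section~\ref{PRE} fixes the notation. In Section~\ref{BASE} we replace $H$ by a biased coin, adapting an argument of Zhang~\cite{Zhang}. Section~\ref{CON} contains the proof of Theorem~\ref{transfer}. In Section~\ref{SETS} we solve the resulting weighted problem for sets, using the two methods of Ahlswede and Khachatrian~\cite{AK,AK2} in the weighted form developed by Filmus~\cite{Filmus}. Theorems~\ref{main} and~\ref{weak} are deduced in Section~\ref{END}.

\section{Notation and preliminary results}\label{PRE}

We write $A+x$ for $A\cup\{x\}$ and $A-x$ for $A\setminus\{x\}$. An element $(a,j)$ of $[n]\times[n]$ is a \emph{cell}, in row $a$ and column $j$, and is abbreviated to $aj$. A \emph{line} is a row or a column. A partial permutation is a set of cells with no two in a line, and from now on we call it a \emph{matching}. Permutations are the matchings of size $n$.

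An \emph{up-set} is a family closed under taking supersets. A family $\cA$ of sets of integers is \emph{shifted} if $A-j+i\in\cA$ whenever $A\in\cA$, $j\in A$, $i\notin A$ and $i<j$. For $i<j$, the $(i,j)$-shift replaces each such $A$ by $A-j+i$, unless that set is already in the family. It is well known that shifts preserve the property of being $t$-intersecting, and that finitely many of them make any family shifted~\cite{EKR}. The up-set generated by a shifted family is shifted.

The \emph{derangement graph} of $H$ has vertex set $H$, two elements being adjacent when they agree on no point. Its independent sets are the intersecting sets. For $A\subseteq H$, let $N[A]$ consist of $A$ and all its neighbours. The second part of the next lemma is a standard relative of the lemma of Albertson and Collins~\cite{AC}.

\begin{lemma}\label{expand}
We have $1/m\le p\le1/2$. Every intersecting set $A\subseteq H$ satisfies $|A|\le p\,|N[A]|$.
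\end{lemma}

\begin{proof}
A point stabilizer is intersecting, so $p\ge1/m$. By Jordan's theorem $H$ contains an element $z$ without fixed points. Then $I\cap Iz=\emptyset$, so $p\le1/2$.

For each $g\in H$, the set $A\cup(gI\setminus N[A])$ is intersecting. Since $I$ has maximum size, $|A|\le|gI\cap N[A]|$. Now average over $g$.
\end{proof}

\section{Removing the Base Group}\label{BASE}

Choose a uniformly random permutation of $[n]$, and keep each of its cells independently with probability $p$. A given matching of size $k$ is obtained with probability
\begin{equation}\label{weights}
w_k=\frac{(n-k)!}{n!}\,p^k(1-p)^{n-k}.
\end{equation}
Since $p\le1/2$, the sequence $w_k$ is non-increasing.

\begin{proposition}\label{coin}
If $S\subseteq G$ is intersecting for the action on $X_t$, then there is a $t$-intersecting family of matchings whose total weight under \eqref{weights} is at least $|S|/|G|$.
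\end{proposition}

\begin{proof}
For a set $D$ of cells, let $\Omega_D$ be the following probability space. An element is a uniformly random permutation, whose cells are given independent colours. A cell outside $D$ gets a uniformly random element of $H$. A cell in $D$ gets $1$ with probability $p$, and $0$ otherwise. Two elements \emph{meet} at a cell if both contain it and their colours there agree on a point of $\Delta$ (outside $D$) or are both $1$ (in $D$). Call a subset \emph{admissible} if any two of its elements, not necessarily distinct, meet at $t$ or more cells.

The space $\Omega_\emptyset$ is $G$, and $S$ is admissible. When $D$ contains all cells, the sets of cells coloured $1$ in the elements of an admissible set form a $t$-intersecting family of matchings. So it suffices to show that an admissible $S\subseteq\Omega_D$ gives an admissible subset of $\Omega_{D+e}$ of at least the same probability, for any cell $e\notin D$.

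Write the elements containing $e$ as $(x,y)$, where $y$ is the colour of $e$ and $x$ is the remaining data. Put $S_x=\{y:(x,y)\in S\}$. Let $A_x$ be the set of elements of $S_x$ with no neighbour in $S_x$, and let $B_x=S_x\setminus A_x$. Note that $B_x\cap N[A_x]=\emptyset$. For $g\in H$, let $S^{(g)}\subseteq\Omega_{D+e}$ consist of
\begin{itemize}
\item the elements of $S$ that do not contain $e$;
\item $(x,0)$ and $(x,1)$, whenever $g\in B_x$;
\item $(x,1)$, whenever $g\in N[A_x]$.
\end{itemize}

We check that $S^{(g)}$ is admissible. The only pairs in doubt come from $x$ and $x'$, possibly equal, that meet at fewer than $t$ cells other than $e$. As $S_x$ and $S_{x'}$ are non-empty, they meet at exactly $t-1$ such cells, and no edge joins $S_x$ to $S_{x'}$. Suppose that $g\in B_x$. Then $g$ lies in $S_x$ and has a neighbour in $S_x$. Hence $g$ neither lies in $S_{x'}$ nor has a neighbour in it, so $g\notin B_{x'}\cup N[A_{x'}]$. By symmetry, if both $x$ and $x'$ occur in $S^{(g)}$, then they occur only with colour $1$, and they meet at $e$.

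Finally, take $g$ uniformly at random. Given $x$, the expected conditional probability of $S^{(g)}$ is $(|B_x|+p|N[A_x]|)/|H|$. By Lemma~\ref{expand} this is at least $|S_x|/|H|$. So some $g$ has the required property.
\end{proof}

\section{Contraction of Matchings}\label{CON}

In this section we prove Theorem~\ref{transfer}. For $1\le k\le n$ put
\[
E_k=([k]\times[k])\cup\{(i,i):i>k\}.
\]
Let $\beta_k$ be the maximum weight of a family of matchings in which any two members share at least $t$ cells of $E_k$. Since $E_n$ contains all cells and $E_1$ is the diagonal, it suffices to prove that $\beta_k\le\beta_{k-1}$ for $2\le k\le n$.

Fix such a $k$. For a matching $M\subseteq E_k$, let $W(M)$ be the total weight of the matchings whose intersection with $E_k$ is $M$. By symmetry, $W(M)$ depends only on $|M|$ and on the part of $M$ outside $[k]\times[k]$. Since the weights $w_i$ are non-increasing, $W(M-e)\ge W(M)$ for $e\in M$. For the rest of this section, all matchings lie in $E_k$ and are weighted by $W$.

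Let $\cG$ be a $t$-intersecting family with $W(\cG)=\beta_k$ that is maximal under inclusion. We will use maximality in the following form: a matching that shares at least $t$ cells with every member of $\cG$ belongs to $\cG$.

\subsection{The Contracted Family}

Fix a cell $c=uv\in[k]\times[k]$. The \emph{cross} is the union of row $u$ and column $v$. A matching is \emph{reduced} if it avoids the cross. For a matching $M$, let $M^\circ$ be the set of its cells outside the cross. If $M$ has two cells $av$ and $uj$ in the cross, we call the cell $aj$ the \emph{label} of $M$, and put $M^*=M^\circ+aj$. Otherwise $M$ has no label, and we put $M^*=M^\circ$.

If $M$ meets the cross, we say that $M$ is a \emph{lift} of the reduced matching $M^*$. The lifts of a reduced matching $N$ are
\begin{itemize}
\item $N+c$;
\item $N+av$, for each row $a\in[k]-u$ not used by $N$;
\item $N+uj$, for each column $j\in[k]-v$ not used by $N$;
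\item $N-aj+av+uj$, for each cell $aj$ of $N$ in $[k]\times[k]$.
\end{itemize}
They all have the same weight, and no two of them share a cell of the cross.

Let $\cG_c$ be the family of all matchings that contain one of the following \emph{generators}:
\begin{enumerate}
\item[(C1)] a reduced member of $\cG$;
\item[(C2)] $P^*+c$, where $P\in\cG$;
\item[(C3)] $K+aj$, where $K$ is reduced, $a\ne u$, $j\ne v$, and $K+av,\,K+uj\in\cG$;
\item[(C4)] $P^\circ+c$, where $P,Q\in\cG$ have labels that share no line, and $Q^\circ\subseteq P^*$.
\end{enumerate}

\begin{lemma}\label{valid}
Any two generators share at least $t$ cells. Consequently $W(\cG_c)\le\beta_{k-1}$.
\end{lemma}

\begin{proof}
Every generator contains $P^\circ$ for some $P\in\cG$. This settles the pairs that involve (C1).

Two members of $\cG$ share at most two cells of the cross, and if they share two then they have the same label. This settles two generators of type (C2).

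For two generators $K+aj$ and $K'+a'j'$ of type (C3), the members $K+av$ and $K'+uj'$ of $\cG$ share no cell of the cross, so $|K\cap K'|\ge t$.

Next take $P^*+c$ of type (C2) and $K+aj$ of type (C3). If $|P\cap K|<t$, then $|P\cap K|=t-1$ and $P$ contains both $av$ and $uj$. In that case $aj\in P^*$, as required.

Finally take $P^\circ+c$ of type (C4), where $P$ has label $al$ and $Q$ has label $bj$. Suppose that $L\in\cG$ contains $av$ but not $uj$. Then $L$ contains none of $al$, $bv$, $uj$. Hence $L\cap Q\subseteq P^\circ$, and
\begin{equation}\label{key}
|L\cap P^\circ|\ge t .
\end{equation}
We draw two conclusions. First, $|L\cap P^\circ|\ge t-1$ for every $L\in\cG$. Otherwise $L$ would contain $av$ and $ul$, contrary to \eqref{key}. This settles the pairs of (C4) with (C2) or (C4), which also share $c$. Second, $|K\cap P^\circ|\ge t$ whenever $K+a'j'$ is of type (C3). Otherwise $L=K+a'v$ would meet $P$ in the cross, so that $a'=a$, again contrary to \eqref{key}.

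The generators contain no cell of the cross except possibly $c$. Permuting the first $k$ rows and the first $k$ columns so that $c$ goes to $(k,k)$, we see that $W(\cG_c)\le\beta_{k-1}$.
\end{proof}

\subsection{Hexagons}

A \emph{hexagon} is an unordered pair $\{M_1,M_2\}\subseteq\cG$ such that $M_1\setminus M_2$ and $M_2\setminus M_1$ have three cells each, and occupy the same three rows and the same three columns. These lie in $[k]$. The three other cells of this $3\times3$ array are the \emph{chords}. The \emph{weight} of the hexagon is $W(M_1)=W(M_2)$. For any chord $c=uv$ we can write
\begin{equation}\label{hex}
M_1=K+av+ul+bj,\qquad M_2=K+uj+al+bv,
\end{equation}
where $K=M_1\cap M_2$. The other two chords are then $aj$ and $bl$.

Call $L\in\cG$ \emph{deficient} for $K$ if $|L\cap K|<t$. Such an $L$ contains a cell of $M_1\setminus K$ and a cell of $M_2\setminus K$. These cannot share a line, so they form one of the three \emph{opposite pairs}
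\[
\pi_1=\{bj,al\},\qquad \pi_2=\{av,uj\},\qquad \pi_3=\{ul,bv\}.
\]
Each of the four remaining cells shares a line with a cell of the pair, so $L$ contains none of them. In particular $|L\cap K|=t-1$. The set of opposite pairs does not depend on the choice of $c$. Each pair shares no line with exactly one chord, which for $\pi_1$ is $c$.

The hexagon is \emph{bad} if at least two different opposite pairs occur in deficient members. Let $\ell(c)$ be the total weight of the bad hexagons that have $c$ as a chord. The next lemma shows that only bad hexagons cause a loss.

\begin{lemma}\label{loss}
For each $c$ there is $\cD_c\subseteq\cG_c$ with $W(\cD_c)\ge W(\cG)-\ell(c)$, such that $Z-c$ has a lift in $\cG$ whenever $c\in Z\in\cD_c$.
\end{lemma}

\begin{proof}
Put the reduced members of $\cG$ into $\cD_c$. For a reduced matching $N$, let $\cL(N)$ be the set of its lifts in $\cG$. We treat each non-empty $\cL(N)$ in turn. If $|\cL(N)|=1$, put $N+c$ into $\cD_c$, using (C2). If $|\cL(N)|\ge2$ and $M^\circ\in\cG$ for all $M\in\cL(N)$, put all of $\cL(N)$ into $\cD_c$, using (C1). In these cases no weight is lost.

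In the remaining case $|\cL(N)|\ge2$, and by maximality there are $M\in\cL(N)$ and $L\in\cG$ with $|L\cap M^\circ|<t$. Then $L$ shares a cell of the cross with $M$. If $M$ has a label, that cell shares a line with the label, so the label is not in $L$. Hence $|L\cap N|<t$. It follows that $L$ shares a cell of the cross with every member of $\cL(N)$. Therefore $\cL(N)=\{M_1,M_2\}$, and $L$ contains cells $av\in M_1$ and $uj\in M_2$ with $a\ne u$, $j\ne v$. Also $aj\notin N$, since $M_1\ne M_2$.

Remove from $N$ its cell $al$ in row $a$ and its cell $bj$ in column $j$, if they exist, and call the result $K$. Then $M_1$ and $M_2$ are given by \eqref{hex}, where the terms involving $l$ are omitted if $al$ does not exist, and those involving $b$ are omitted if $bj$ does not exist. Put $N+c$ into $\cD_c$. If $\{M_1,M_2\}$ is a bad hexagon, we have lost its weight, and this is accounted for by $\ell(c)$.

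Otherwise every member that is deficient for $K$ contains $av$ and $uj$. Indeed, $L$ is deficient and contains this pair, and no other pair is possible if a term has been omitted. By maximality $K+av$ and $K+uj$ belong to $\cG$. So by (C3) the matching
\[
Z=K+aj+ul+bv,
\]
with the same omissions, belongs to $\cG_c$. It has the same weight as $M_2$, and we put it into $\cD_c$.

It remains to see that $Z$ is not counted twice. It does not contain $c$, and it is not in $\cG$ because $L\cap Z=L\cap K$. Every $L'\in\cG$ with $|L'\cap Z|<t$ is deficient for $K$, and so has label $aj$. As $L$ is such a member, $Z$ determines $aj$. It then determines $K=Z^\circ-aj$, the indices $l$ and $b$ when they exist, and hence $N$.
\end{proof}

A bad hexagon causes a loss at no more than three cells. We now find three unused matchings to pay for it.

\begin{lemma}\label{gain}
To each bad hexagon one can assign three pairs $(c,Z)$ with $Z\in\cG_c\setminus\cD_c$, where $W(Z)$ is at least the weight of the hexagon, so that no pair is assigned twice.
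\end{lemma}

\begin{proof}
In each pair $c$ will be a chord and $Z=Y+c$, with $Y$ reduced. We use the notation \eqref{hex} for that chord. We write $L_i$ for a deficient member containing $\pi_i$, if there is one. Thus $L_2$ has label $aj$, and $L_3$ has label $bl$. To prove that $Z\notin\cD_c$, we will show that $Y$ has no lift in $\cG$.

\medskip
\noindent\textbf{Case 1.} \emph{All three opposite pairs occur.}

For each of the three chords $c$, take $Y=K+bj$. Then $Y+c\in\cG_c$, by (C4) with $P=M_1$ and $Q=M_2$. Suppose that $M\in\cG$ is a lift of $Y$. Both $L_2$ and $L_3$ meet $Y$ in $t-1$ cells, so $M$ contains a cell of $\pi_2$ and a cell of $\pi_3$. Its label is therefore $al$ or $bj$. The label lies in $Y$, so $M=K+bv+uj$. But this matching meets $L_1$ in only $t-1$ cells.

\medskip
\noindent\textbf{Case 2.} \emph{Exactly two opposite pairs occur.}

Choose the chord $c$ for which the missing pair is $\pi_1$, and take for $Y$ the three matchings $K$, $K+aj$ and $K+bl$. By maximality, $P=K+av+ul$ and $Q=K+bv+uj$ belong to $\cG$. So (C4) gives $K+c\in\cG_c$, and hence $Y+c\in\cG_c$.

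Suppose that $M\in\cG$ is a lift of $Y=K$ or of $Y=K+aj$. Since $L_2$ meets $Y$ in $t-1$ cells, $M$ contains $av$ or $uj$. Thus $M\subseteq K+av+uj$, and $M$ meets $L_3$ in only $t-1$ cells. The case $Y=K+bl$ is symmetric.

\medskip
In both cases $|Z|\le|M_1|$, and $Z$ coincides with $M_1$ outside $[k]\times[k]$. Hence $W(Z)\ge W(M_1)$.

Finally we recover the hexagon from $c$ and $Y$. Let $\Lambda(Y)$ be the set of labels of the members $L\in\cG$ with $|L\cap Y|<t$. All these members are deficient for $K$. In Case~1 they avoid $bj$, so $\Lambda(Y)=\{aj,bl\}$. In Case~2 we have $\Lambda(K)=\{aj,bl\}$, and
\[
aj\in\Lambda(K+aj)\subseteq\{aj,bl\},\qquad bl\in\Lambda(K+bl)\subseteq\{aj,bl\}.
\]
So in either case $K$ is obtained from $Y$ by removing the cells that lie in a line of some member of $\Lambda(Y)$. We are in Case~1 precisely when a removed cell is not itself in $\Lambda(Y)$. The set $\{aj,bl\}$ equals $\Lambda(Y)$ in Case~1 and $\Lambda(K)$ in Case~2. Thus $K$ and the three chords are determined, and they determine the hexagon.
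\end{proof}

\begin{proof}[Proof of Theorem~\ref{transfer}]
Let $b$ be the total weight of the bad hexagons. Summing over the cells $c\in[k]\times[k]$, we have $\sum_c\ell(c)=3b$. By Lemmas~\ref{valid}, \ref{loss} and~\ref{gain},
\[
k^2\beta_{k-1}\ge\sum_cW(\cG_c)\ge\sum_cW(\cD_c)+3b\ge k^2W(\cG)=k^2\beta_k .
\]
Hence $\beta_n\le\beta_1$, which proves the theorem.
\end{proof}

\section{Intersecting Families of Fixed Points}\label{SETS}

Let $\mu$ be the distribution of $\Fix(M)$, where $M$ is the random matching of Section~\ref{BASE}. Throughout this section $0<p\le1/2$ and $d=n-t$. Our aim is the following result.

\begin{proposition}\label{sets}
Every $t$-intersecting family $\cA$ of subsets of $[n]$ satisfies $\mu(\cA)\le\max_r\mu(\cF_r)$.
\end{proposition}

\subsection{The Weights}

For $0\le z\le N$ put
\[
e(N,z)=\sum_{\sigma\in S_N}(1-p)^{|\Fix(\sigma)\cap[z]|}=\sum_{i=0}^z(-p)^i\binom zi(N-i)!>0 .
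\]
For $0\le j\le s\le n$, the probability that $\Fix(M)\cap[s]$ is a given $j$-set is
\[
\omega(s,j)=p^j\,e(n-j,s-j)/n! .
\]
For $1\le z\le N$ put $R(N,z)=p\,e(N-1,z-1)/e(N,z)$. Then
\begin{equation}\label{ratio}
\frac{\omega(s,j+1)}{\omega(s,j)}=R(n-j,s-j)\qquad(0\le j<s).
\end{equation}

\begin{lemma}\label{R}
We have $R(N,z)\le1/N$. Moreover $R(N',z')\ge R(N,z)$ whenever $N'<N$, for all admissible $z$ and $z'$.
\end{lemma}

\begin{proof}
The alternating sum gives
\begin{align*}
e(N,z)&=e(N,z-1)-p\,e(N-1,z-1),\\
e(N,z-1)&=N\,e(N-1,z-1)+p(z-1)\,e(N-2,z-2),
\end{align*}
where the last term is omitted when $z=1$. With the same convention it follows that
\begin{equation}\label{rec}
\frac{p}{R(N,z)}=N-p+(z-1)R(N-1,z-1).
\end{equation}
Hence $R(N,z)\le p/(N-p)\le1/N$. Using this bound in the last term of \eqref{rec}, we get $N-p\le p/R(N,z)\le N+1-p$, which implies the second claim.
\end{proof}

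For $0\le r\le d/2-1$ define
\[
\varphi(r)=\frac{(r+1)p}{R(d-r,r+2)}-p(t+r).
\]
Thus $\varphi(r)<0$ if and only if $R(d-r,r+2)>(r+1)/(t+r)$.

\begin{lemma}\label{unimodal}
The function $\varphi$ is increasing, and $\mu(\cF_{r+1})>\mu(\cF_r)$ if and only if $\varphi(r)<0$.
\end{lemma}

\begin{proof}
By \eqref{rec},
\begin{equation}\label{phi}
\varphi(r)=(r+1)(d-r-p)-p(t+r)+(r+1)^2R(d-r-1,r+1).
\end{equation}
When $r$ increases by $1$, the sum of the first two terms increases by $d-2r-2-2p$. This is positive for $r+1\le d/2-1$. The last term increases by Lemma~\ref{R}.

With $s=t+2r+2$ we have
\begin{align*}
\mu(\cF_{r+1}\setminus\cF_r)&=\binom{t+2r}{t+r-1}\omega(s,t+r+1),\\
\mu(\cF_r\setminus\cF_{r+1})&=\binom{t+2r}{t+r}\omega(s,t+r).
\end{align*}
By \eqref{ratio}, the quotient of these numbers is $R(d-r,r+2)(t+r)/(r+1)$.
\end{proof}

\subsection{The Optimal Families}

The next lemma removes the last coordinate of a shifted family. We state it for a general positive weight $\nu$, since it will be applied twice.

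\begin{lemma}\label{last}
Let $\cA$ be a shifted $t$-intersecting up-set on $[s]$, where $s>t$. Let $\nu$ be a positive weight on the subsets of $[s]$ such that $\nu(B+s)\le\nu(B)$ for $B\subseteq[s-1]$. Put $\nu'(B)=\nu(B)+\nu(B+s)$. Suppose that either
\begin{enumerate}
\item $s-t$ is odd, or
\item $s=t+2r$, and $(t+r-1)\,\nu(B+s)\le r\,\nu(B)$ whenever $|B|=t+r-1$.
\end{enumerate}
Then some $t$-intersecting family $\cA'$ on $[s-1]$ satisfies $\nu'(\cA')\ge\nu(\cA)$.
\end{lemma}

\begin{proof}
Let $\cA_0$ consist of the members of $\cA$ contained in $[s-1]$, and let
\[
\cB=\{B\subseteq[s-1]:B\notin\cA,\ B+s\in\cA\}.
\]
We will take $\cA'=\cA_0\cup\cB'$ for some $\cB'\subseteq\cB$. Then
\begin{equation}\label{diff}
\nu'(\cA')-\nu(\cA)=\sum_{B\in\cB'}\nu(B)-\sum_{B\in\cB\setminus\cB'}\nu(B+s).
\end{equation}
A member of $\cB$ meets each member of $\cA_0$ in at least $t$ points. Suppose that $B,C\in\cB$ and $|B\cap C|<t$, so that $|B\cap C|=t-1$. If some $i\in[s-1]$ were outside $B\cup C$, then $B+i\in\cA$ would meet $C+s$ in only $t-1$ points. Hence $B\cup C=[s-1]$ and $|B|+|C|=s+t-2$.

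Divide $\cB$ into layers by size. For each pair of distinct sizes with sum $s+t-2$, put into $\cB'$ the layer with the larger value of $\sum\nu(B+s)$. These layers make a non-negative contribution to \eqref{diff}, and in case (1) there are no others.

In case (2) the layer of size $t+r-1$ remains. Choose $i\in[s-1]$ uniformly at random, and put into $\cB'$ the members of this layer that avoid $i$. No two of them cover $[s-1]$. The expected contribution of a member $B$ of the layer is $\bigl(r\,\nu(B)-(t+r-1)\,\nu(B+s)\bigr)/(s-1)\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sets}]
Call a $t$-intersecting family \emph{optimal} if its measure is maximum. Let $s$ be the least integer such that membership in some optimal family depends only on the intersection with $[s]$. Regard that family as a family $\cA$ on $[s]$, where a $j$-set has measure $\omega(s,j)$. After shifting within $[s]$, we may assume that $\cA$ is shifted. It is an up-set, since all sets have positive measure.

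If $s=t$, then $\cA=\cF_0$. So let $s>t$. By \eqref{ratio}, Lemma~\ref{R} and the choice of $s$, both conditions of Lemma~\ref{last} must fail. Hence
\[
s=t+2r\quad\text{and}\quad R(d-r+1,r+1)>\frac{r}{t+r-1}
\]
for some $r\ge1$. That is, $\varphi(r-1)<0$. Since $R\le1$, we also get $t\ge2$.

Let $q\le s$ be the largest integer such that $\cA$ is invariant under all permutations of $[q]$. If $q=s$, then $\cA\subseteq\cF_r$ and we are done. We assume that $q<s$ and derive a contradiction.

For $1\le a\le q$, let $\cX_a$ consist of the sets $X\in\cA$ with $|X\cap[q]|=a$ and $q+1\notin X$, such that $X-i+(q+1)\notin\cA$ for $i\in X\cap[q]$. By invariance, this condition does not depend on $i$. Let $\cY_a$ be the family of all these sets $X-i+(q+1)$. For other values of $a$ put $\cX_a=\emptyset$. Since $\cA$ is shifted and $q$ is largest, some $\cX_a$ is non-empty. Counting the possible intersections with $[q]$, we find that
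\begin{equation}\label{push}
\mu(\cY_a)=\frac{a}{q-a+1}\,\mu(\cX_a).
\end{equation}

\medskip
\noindent\textbf{Step 1.} \emph{If $Y\in\cY_a$, $C\in\cA$ and $|Y\cap C|<t$, then $|Y\cap C|=t-1$ and $C\in\cX_{q+t-a}$.}

For each $i\in[q]\setminus Y$, the set $X_i=Y-(q+1)+i$ belongs to $\cA$, and there is at least one such $i$. It follows that $i\in C$, $q+1\notin C$, $|Y\cap C|=t-1$ and $|X_i\cap C|=t$. In particular $[q]\subseteq Y\cup C$. If $z\in Y\cap C$ and $z>q+1$, then $C-z+(q+1)\in\cA$ meets $X_i$ in only $t-1$ points. So $Y\cap C\subseteq[q]$, and counting gives $|C\cap[q]|=q+t-a$. Finally $C-i+(q+1)$ meets $X_i$ in $t-1$ points, so it is not in $\cA$.

\medskip
Note also that $|Y\cap Y'|\ge|Y\cap X'|$ if $Y,Y'\in\cY_a$ and $Y'=X'-i+(q+1)$ with $X'\in\cX_a$. Hence $\cY_a$ is $(t-1)$-intersecting, and it is $t$-intersecting if $2a\ne q+t$.

\medskip
\noindent\textbf{Step 2.} \emph{If $\cX_a\ne\emptyset$, then $2a=q+t$.}

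Suppose that $b=q+t-a$ is different from $a$. Then $(\cA\setminus\cX_b)\cup\cY_a$ is $t$-intersecting, so $\mu(\cY_a)\le\mu(\cX_b)$. In particular $\cX_b\neq\emptyset$, and in the same way $\mu(\cY_b)\le\mu(\cX_a)$. Multiplying and using \eqref{push}, we get
\[
ab\le(q-a+1)(q-b+1)=(b-t+1)(a-t+1).
\]
The two factors on the right are positive and $t\ge2$, so this is impossible.

\medskip
We can now write $q=t+2h$ and $a=t+h$, where $0\le h<r$ and $\cX_a\ne\emptyset$. Suppose that some member of $\cA$ has at most $a$ points. Then $[a]\in\cA$, and hence $\cF_h\subseteq\cA$. As $\cF_h$ is a maximal $t$-intersecting family, $\cA=\cF_h$, contrary to the choice of $s$. So all members of $\cA\cup\cY_a$ have more than $a$ points.

\medskip
\noindent\textbf{Step 3.} \emph{An auxiliary coordinate.}

Put $\theta=R(d-h,h+2)\le1$. By Lemma~\ref{unimodal} we have $\varphi(h)\le\varphi(r-1)<0$, so $\theta>(h+1)/(t+h)$. By \eqref{push}, this says that $\theta\mu(\cY_a)>\mu(\cX_a)$. Define a weight on the subsets of $[s+1]$ by
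\[
\nu(A)=\omega(s,|A|),\qquad \nu(A+(s+1))=\theta\,\omega(s,|A|)\qquad(A\subseteq[s]).
\]
The family
\[
\cA^+=(\cA\setminus\cX_a)\cup\{A+(s+1):A\in\cA\cup\cY_a\}
\]
is $t$-intersecting by Step~1 and the note following it. Its weight is
\[
\nu(\cA^+)=(1+\theta)\mu(\cA)+\theta\mu(\cY_a)-\mu(\cX_a)>(1+\theta)\mu(\cA).
\]

We claim that shifting $\cA^+$ never decreases $\nu$. Shifts within $[s]$ preserve weights. The others replace a member $A+(s+1)$ by a set $A+i$. At every stage such an $A$ has size $j>a$. By \eqref{ratio} and Lemma~\ref{R}, we have $\omega(s,j+1)\ge\theta\,\omega(s,j)$, as claimed.

So there is a shifted $t$-intersecting up-set on $[s+1]$ of weight greater than $(1+\theta)\mu(\cA)$. Since $s+1-t$ is odd, Lemma~\ref{last} applies to it, with $\nu'=(1+\theta)\mu$. We obtain a $t$-intersecting family on $[s]$ of measure greater than $\mu(\cA)$. This contradicts the optimality of $\cA$.
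\end{proof}

\section{Intersecting Sets in Wreath Products}\label{END}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $S\subseteq G$ be intersecting. By Proposition~\ref{coin}, some $t$-intersecting family of matchings has weight at least $|S|/|G|$ under \eqref{weights}. These weights are non-increasing. So Theorem~\ref{transfer} gives a $t$-intersecting family $\cA$ on $[n]$ with $\mu(\cA)\ge|S|/|G|$. Proposition~\ref{sets} now yields $|S|/|G|\le\max_r\mu(\cF_r)$. Finally, $\mu(\cF_r)=|F_r|/|G|$, and each $F_r$ is intersecting.
\end{proof}

Corollary~\ref{signed} is the case where $H$ is the regular cyclic group of order $m$ and $I$ consists of the identity.

\begin{proof}[Proof of Theorem~\ref{weak}]
We have
\[
\frac{|F_0|}{|G|}=\frac{p^t(n-t)!}{n!}=\frac{(pm)^t}{|X_t|}.
\]
By Theorem~\ref{main}, the weak EKR property holds if and only if $p=1/m$ and $F_0$ is a largest Frankl set. The first condition is the weak EKR property for $H$. By Lemma~\ref{unimodal}, the second holds if and only if $d=n-t\le1$ or $\varphi(0)\ge0$.

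Let $d\ge2$ and $p=1/m$. Equations \eqref{rec} and \eqref{phi} give $\varphi(0)=d-p-pt+p/(d-1-p)$. So $\varphi(0)\ge0$ if and only if
\[
t\le md-1+\frac{m}{m(d-1)-1}.
\]
For $d\ge3$ the fraction is less than $1$. For $d=2$ its integer part is $2$ if $m=2$, and $1$ if $m\ge3$. This gives the three cases of the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} R. Ahlswede and L. H. Khachatrian, \emph{The complete intersection theorem for systems of finite sets}, European J. Combin. \textbf{18} (1997), 125--136.

\bibitem{AK2} R. Ahlswede and L. H. Khachatrian, \emph{A pushing-pulling method: new proofs of intersection theorems}, Combinatorica \textbf{19} (1999), 1--15.

\bibitem{AM} B. Ahmadi and K. Meagher, \emph{The Erd\H{o}s--Ko--Rado property for some permutation groups}, arXiv:1311.7060.

\bibitem{AC} M. O. Albertson and K. L. Collins, \emph{Homomorphisms of $3$-chromatic graphs}, Discrete Math. \textbf{54} (1985), 127--132.

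\bibitem{BM} M. Bardestani and K. Mallahi-Karai, \emph{On the Erd\H{o}s--Ko--Rado property for finite groups}, arXiv:1310.1643.

\bibitem{Borg} P. Borg, \emph{On $t$-intersecting families of signed sets and permutations}, Discrete Math. \textbf{309} (2009), 3310--3317.

\bibitem{CK} P. J. Cameron and C. Y. Ku, \emph{Intersecting families of permutations}, European J. Combin. \textbf{24} (2003), 881--890.

\bibitem{DF} M. Deza and P. Frankl, \emph{On the maximum number of permutations with given maximal or minimal distance}, J. Combin. Theory Ser. A \textbf{22} (1977), 352--360.

\bibitem{EFP} D. Ellis, E. Friedgut and H. Pilpel, \emph{Intersecting families of permutations}, J. Amer. Math. Soc. \textbf{24} (2011), 649--682.

\bibitem{EKR} P. Erd\H{o}s, C. Ko and R. Rado, \emph{Intersection theorems for systems of finite sets}, Quart. J. Math. Oxford Ser. (2) \textbf{12} (1961), 313--320.

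\bibitem{Filmus} Y. Filmus, \emph{The weighted complete intersection theorem}, J. Combin. Theory Ser. A \textbf{151} (2017), 84--101.

\bibitem{FHK} B. Frelih, A. Hujdurovi\'c and K. Kutnar, \emph{Characterization of weak EKR groups and intersection densities with prescribed point stabilizers}, arXiv:2608.18594.

\bibitem{KKLS} N. Keller, A. Kupavskii, N. Lifshitz and O. Sheinfeld, \emph{A complete intersection theorem for large permutation groups}, arXiv:2607.00318.

\bibitem{LM} B. Larose and C. Malvenuto, \emph{Stable sets of maximal size in Kneser-type graphs}, European J. Combin. \textbf{25} (2004), 657--673.

\bibitem{LSP} C. H. Li, S. J. Song and V. R. T. Pantangi, \emph{Erd\H{o}s--Ko--Rado problems for permutation groups}, arXiv:2006.10339.

\bibitem{MST} K. Meagher, P. Spiga and P. H. Tiep, \emph{An Erd\H{o}s--Ko--Rado theorem for finite $2$-transitive groups}, arXiv:1507.06450.

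\bibitem{WZ} J. Wang and S. J. Zhang, \emph{An Erd\H{o}s--Ko--Rado-type theorem in Coxeter groups}, European J. Combin. \textbf{29} (2008), 1112--1115.

\bibitem{Zhang} H. Zhang, \emph{Independent sets in direct products of vertex-transitive graphs}, J. Combin. Theory Ser. B \textbf{102} (2012), 832--838.

\end{thebibliography}

\end{document}
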